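# Cauchy biorthogonal polynomials for general measures: a regularity criterion and a Denisov–Rakhmanov–Remling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Cauchy biorthogonal polynomials of a chain of $m$ compactly supported measures whose consecutive supports may touch. We prove that the norms have extremal $n$-th root behaviour if and only if all the measures are regular in the sense of Stahl and Totik, and that the zeros then follow the vector equilibrium measure. No regularity of the supports is needed. We also prove that all subsequential ratio limits are reflectionless on the absolutely continuous supports. For measures with a.e. positive density on finitely many intervals, plus isolated masses, these limits lie on an explicit torus on which $n\mapsto n+1$ acts by translation. The ratios converge exactly when there are no gaps.

## 1. Introduction

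### 1.1 Setting

Let $m\ge2$, and let $\sigma_1,\dots,\sigma_m$ be finite positive measures with compact supports $S_j\subset\mathbb R$. Let $\Delta_j$ be the convex hull of $S_j$, with interior $\Delta_j^\circ$, and put $\Delta_0=\Delta_{m+1}=\emptyset$. We assume throughout:

* **(H1)** Each $S_j$ has positive logarithmic capacity.
* **(H2)** $\Delta_j\cap\Delta_{j+1}$ is empty or is a single *contact point*, which is an atom of neither $\sigma_j$ nor $\sigma_{j+1}$.
* **(H3)** The following integral converges absolutely for $p=q=1$:

$$\langle p,q\rangle=\int\frac{p(x_1)\,q(x_m)\,d\sigma_1(x_1)\cdots d\sigma_m(x_m)}{(x_1-x_2)\cdots(x_{m-1}-x_m)} .$$

Conditions (H2) and (H3) are automatic when consecutive intervals are disjoint.

There are unique monic polynomials $P_n,Q_n$ of degree $n$ with $\langle P_k,Q_n\rangle=C_n\delta_{kn}$ and $C_n\ne0$ (see §2). Put
$$A_{n,m}=Q_n,\qquad A_{n,j-1}(z)=\int\frac{A_{n,j}(x)\,d\sigma_j(x)}{z-x},\qquad r_{n,j}=\frac{A_{n+1,j}}{A_{n,j}} .$$
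For $1\le j\le m$, the function $A_{n,j}$ has exactly $n$ zeros in $\Delta_j^\circ$. Let $Q_{n,j}$ be the monic polynomial with these zeros, so that $Q_{n,m}=Q_n$.

We write $\mu_Q$ for the normalized zero counting measure of $Q$, and
$$V^\mu(z)=\int\log\frac1{|z-x|}\,d\mu(x),\qquad \widehat\mu(z)=\int\frac{d\mu(x)}{z-x}.$$
A measure $\sigma$ belongs to **Reg** if its monic orthogonal polynomials $\pi_k$ satisfy $\|\pi_k\|_{L^2(\sigma)}^{1/k}\to\operatorname{cap}(\operatorname{supp}\sigma)$. "Q.e." means outside a set of capacity zero.

### 1.2 Previous results

Fidalgo, López Lagomasino and Medina Peralta [FLM] proved two theorems for *disjoint* consecutive intervals.

1. If every $\sigma_j\in\mathbf{Reg}$ and every $S_j$ is regular for the Dirichlet problem, then $\mu_{P_n}$ and $\mu_{Q_n}$ converge.
2. If $\sigma_j'>0$ a.e. on $\Delta_j$ for every $j$, then $P_{n+1}/P_n$ and $Q_{n+1}/Q_n$ converge.

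Lysov [L] and González Ricardo, López Lagomasino and Medina Peralta [GLM] obtained zero distribution and ratio asymptotics, respectively, for more general multi-indices. González Ricardo and López Lagomasino [GL] obtained strong asymptotics under Szegő's condition. All these asymptotic results require disjoint intervals, and the ratio and strong asymptotics require $S_j=\Delta_j$. Touching intervals are allowed in [GLM] for the convergence of the associated approximants.

For the related multiple orthogonal polynomials of Nikishin systems, ratio asymptotics is due to Aptekarev, López Lagomasino and Rocha [ALR]. López García and López Lagomasino [LL] allowed isolated masses outside one interval, again with disjoint hulls. Several intervals or touching supports have been treated for special weights, for example for the varying weights of the Cauchy two-matrix model [BGS] and for Jacobi–Piñeiro polynomials [KLS].

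### 1.3 New results

For a vector $\mu=(\mu_1,\dots,\mu_m)$ of probability measures put
$$L_j\mu=2V^{\mu_j}-V^{\mu_{j-1}}-V^{\mu_{j+1}},\qquad V^{\mu_0}=V^{\mu_{m+1}}=0 .$$

**Theorem A.** *There are unique probability measures $\lambda_j$ on $S_j$, with potentials bounded above, and unique constants $\ell_j$, such that*
$$L_j\lambda=\ell_j\quad\text{q.e. on }S_j,\qquad j=1,\dots,m. \tag{1.1}$$
*Let $\ell=\sum_j\ell_j$. Then $\limsup|C_n|^{1/n}\le e^{-\ell}$, and*
$$\lim_{n\to\infty}|C_n|^{1/n}=e^{-\ell}\iff \sigma_1,\dots,\sigma_m\in\mathbf{Reg}.$$
*In that case $\mu_{Q_{n,j}}\to\lambda_j$ weakly for every $j$, and $\mu_{P_n}\to\lambda_1$.*

This removes both Dirichlet regularity and disjointness from result 1, and it adds a converse.

Let $\Sigma_j=\{x:0<\sigma_j'(x)<\infty\}$. The next result is an analogue of Remling's theorem on Jacobi matrices [R].

**Theorem B.** *Suppose that every $\sigma_j$ has a nonzero absolutely continuous part. Then every sequence $n\to\infty$ has a subsequence along which, for $0\le j\le m$, $r_{n,j}$ converges locally uniformly in $\mathbb C\setminus(\Delta_j\cup\Delta_{j+1})$ to a zero-free function $\psi_j$. All such limits satisfy*
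$$\psi_{j-1}(x+i0)=\psi_j(x-i0)\quad\text{for a.e. }x\in\Sigma_j,\qquad j=1,\dots,m. \tag{1.2}$$

Now let $E_j$ be the set of non-isolated points of $S_j$, and consider the following condition.

* **(FG)** Each $E_j$ is a finite union of disjoint nondegenerate closed intervals (*bands*), and $\sigma_j'>0$ a.e. on $E_j$.

Singular parts on $E_j$ and infinitely many isolated masses are allowed.

Take sheets $\mathcal R_j=\overline{\mathbb C}\setminus(E_j\cup E_{j+1})$ for $0\le j\le m$, where $E_0=E_{m+1}=\emptyset$. Glue $\mathcal R_{j-1}$ and $\mathcal R_j$ crosswise along the open bands of $E_j$, and add the branch points. This gives a compact Riemann surface $\mathcal R$. Let $\infty_j$ be the point at infinity of $\mathcal R_j$.

The genus $g$ of $\mathcal R$ is the total number of bounded gaps of $E_1,\dots,E_m$. For each gap $\gamma$ of $E_j$, the copies of $\overline\gamma$ on sheets $j-1$ and $j$ form a circle $O_\gamma$. Let $\mathcal T=\prod_\gamma O_\gamma$ be the torus of divisors with one point on each circle. If $g=0$, then $\mathcal T$ consists of the zero divisor.

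By Lemma 6.1 below, each $D\in\mathcal T$ determines a unique $\Theta D\in\mathcal T$ and a unique meromorphic function $\psi_D$ on $\mathcal R$ with
$$\operatorname{div}\psi_D=\infty_0-\infty_m+\Theta D-D,\qquad \psi_D\sim z\ \text{ at }\infty_m. \tag{1.3}$$
The Abel map is injective on $\mathcal T$ and turns $\Theta$ into translation by the class of $\infty_m-\infty_0$. Write $\psi_{D,j}$ for the branch of $\psi_D$ on $\mathcal R_j$.

**Theorem C.** *Assume* (FG).

(i) *Every sequence $n\to\infty$ has a subsequence for which there is $D\in\mathcal T$ with*
$$r_{n+l,j}\to\psi_{\Theta^lD,\,j}\qquad(l\ge0,\ 0\le j\le m)$$
*locally uniformly in $\mathbb C\setminus(\Delta_j\cup\Delta_{j+1})$.*

(ii) *Suppose every $E_j$ is an interval. Let $\psi:\mathcal R\to\overline{\mathbb C}$ be the conformal map with $\psi(\infty_0)=0$ and $\psi\sim z$ at $\infty_m$. Let $\psi_j$ be its branches and $c=\lim_{z\to\infty}z\psi_0(z)$. Then*
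$$\frac{Q_{n+1}}{Q_n}\to\psi_m,\qquad \frac{P_{n+1}}{P_n}\to\frac c{\psi_0},\qquad \frac{C_{n+1}}{C_n}\to c .$$
*The first two limits are locally uniform in $\mathbb C\setminus S_m$ and $\mathbb C\setminus S_1$, respectively.*

(iii) *If some $E_j$ is not an interval, then neither $Q_{n+1}/Q_n$ nor $P_{n+1}/P_n$ converges throughout $\mathbb C\setminus\mathbb R$.*

Result 2 is the case of (ii) with disjoint intervals and no isolated masses. We do not treat strong asymptotics or other multi-indices.

**Example.** Let $m=2$, $S_1=[0,1]$ and $S_2=[-1,0]$, with a.e. positive densities. After a reflection, this is the kernel $1/(x+y)$ on $[0,1]^2$. The surface is uniformized by
$$z=\frac{2t^3}{3\sqrt3\,(t^2-1)},$$
with $\infty_0,\infty_1,\infty_2$ at $t=1,\infty,-1$. Hence $\psi=\frac{1-t}{6\sqrt3\,(1+t)}$, and $C_{n+1}/C_n\to-1/108$ for every such pair of measures.

**Method and credit.** The zero counting and integral identities of §2 follow [FLM] and [ALR]; we reprove them because contact points are allowed. The main new step is Proposition 3.1, which finds the weak limit of $\log(A_{n,j-1}/A_{n,j})$ on $\Sigma_j$. It combines the classical quadrature approach to multipoint Padé approximation with the value-distribution idea of Breimesser and Pearson [BP] that underlies [R]. The polynomial localization in §4 is a standard device of the Stahl–Totik theory [StT]. A related regularity equivalence for orthogonal rational functions is proved in [ELY].

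## 2. Preliminaries

### 2.1 Four standard facts

A *Herglotz function* is a holomorphic function $f\not\equiv0$ on the upper half-plane $\mathbb C_+$ with $\operatorname{Im}f\ge0$. We take $\arg f\in[0,\pi]$. Values on $\mathbb R$ are boundary values from above unless stated otherwise.

**(F1)** The Cauchy transforms $h$ of probability measures on a compact interval $\Delta$ form a compact family of zero-free holomorphic functions on $\mathbb C\setminus\Delta$. On bounded sets, $|h(z)|^{\pm1}\le C/|\operatorname{Im}z|$.

**(F2)** If Herglotz functions $f_n$ converge locally uniformly to a Herglotz function $f$, then $\log f_n\to\log f$ weakly in $L^2$ of every bounded interval.

Indeed, after transfer to the unit disc, the functions $\log f_n$ have bounded imaginary parts and bounded values at $0$. They are therefore bounded in $H^2$, and pointwise convergence implies weak convergence.

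**(F3)** Let $t\ge0$ on $\Delta=[\alpha,\beta]$ be a polynomial of degree at most $2n-4$, and let $\chi=(x-\alpha)(\beta-x)$. Then
$$t=p_1^2+p_2^2/\chi,\qquad \deg p_i<n,\qquad p_i^2\le C_\Delta\, t\ \text{ on }\Delta ,$$
with real polynomials $p_i$ and $\chi\mid p_2$. This is the Markov–Lukács representation $t=u^2+\chi v^2$, with $p_1=u$ and $p_2=\chi v$.

**(F4)** Let $x\in\mathbb R$ and $p\in\mathbb N$. If $f$ is holomorphic on $|z-x|\le r$ and $|f|\le C|\operatorname{Im}z|^{-p}$ there, then $|f|\le C(3/r)^p$ on $|z-x|\le r/2$.

To see this, apply the maximum principle to $f(z)((z-x)^2-r^2)^p$. On the circle, $|(z-x)^2-r^2|=2r|\operatorname{Im}z|$.

### 2.2 Zeros

Put $U_j=\mathbb C\setminus(\Delta_{j-1}\cup\Delta_{j+1})$ and $\Delta_j^*=\Delta_j\cap U_j$. The interval $\Delta_j^*$ contains $\Delta_j^\circ$, and by (H2) it carries $\sigma_j$. By (H1), $S_j$ has a limit point in $\Delta_j^\circ$.

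For a real polynomial $q\not\equiv0$, put $f_m=q$ and $f_{j-1}=\widehat{f_j\sigma_j}$. By (H3) and Tonelli's theorem, $f_j\in L^1(\sigma_j)$. By the identity theorem and descending induction, no $f_j$ vanishes identically. Also $\langle p,q\rangle=\int pf_1\,d\sigma_1$.

For $j<m$, let $N_j+1$ be the number of zeros of $f_j$ in $\overline{\mathbb C}\setminus\Delta_{j+1}$, counted with multiplicity and including the zero at $\infty$. Let $N_m=\deg q$. Let $s_j$ be the number of sign changes of $f_j$ in $\Delta_j^\circ$.

**Lemma 2.1.** $N_0\le s_1\le N_1\le\dots\le s_m\le N_m$.

*Proof.* Clearly $s_j\le N_j$. Let $\omega$ be a real polynomial without zeros on $\Delta_j$ such that $f_{j-1}/\omega$ is holomorphic off $\Delta_j$ and is $O(z^{-N-1})$ at infinity. Expanding $t/\omega$ in partial fractions gives
$$\int\frac{t\,f_j}{\omega}\,d\sigma_j=0\qquad(\deg t<N). \tag{2.1}$$
If $s_j<N_{j-1}$, we can choose $\omega$ with $N>s_j$. We can then choose $t$ of degree $s_j$ so that the integrand has constant sign on $\Delta_j^*$. Thus $tf_j$ vanishes on $S_j\cap\Delta_j^\circ$, so $f_j\equiv0$, a contradiction. ∎

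There is a nonzero $q$ of degree at most $n$ with $\langle x^\nu,q\rangle=0$ for $\nu<n$. For any such $q$ we have $N_0\ge n$, so every number in Lemma 2.1 equals $n$. Hence the monic $Q_n$ exists and is unique. The function $A_{n,0}$ has no zeros in $\mathbb C\setminus\Delta_1$. For $j\ge1$, $A_{n,j}$ has exactly $n$ zeros in $\mathbb C\setminus\Delta_{j+1}$, all simple and in $\Delta_j^\circ$.

The polynomial $P_n$ is the "$Q_n$" of the reversed chain $(\sigma_m,\dots,\sigma_1)$, which also satisfies (H1)–(H3).

### 2.3 Varying orthogonality

Set $Q_{n,0}=Q_{n,m+1}=1$. The function $w_{n,j}=A_{n,j}/(Q_{n,j-1}Q_{n,j})$ is holomorphic and zero-free in $U_j$. It is $\sigma_j$-integrable and has constant sign on $\Delta_j^*$. By (2.1) with $\omega=Q_{n,j-1}$, the polynomial $Q_{n,j}$ is the $n$-th monic orthogonal polynomial of $w_{n,j}\sigma_j$. Define
$$\kappa_{n,j}=\int Q_{n,j}^2w_{n,j}\,d\sigma_j,\qquad \tau_{n,j}=\frac{Q_{n,j}^2w_{n,j}}{\kappa_{n,j}}\,\sigma_j,\qquad h_{n,j}=\widehat\tau_{n,j},$$
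and set $\kappa_{n,m+1}=h_{n,m+1}=1$. Each $\tau_{n,j}$ is a probability measure, and $C_n=\kappa_{n,1}\neq0$.

Let $\deg p\le n$. Orthogonality to $[p(z)Q_{n,j}(x)-p(x)Q_{n,j}(z)]/(z-x)$ gives
$$\kappa_{n,j}\frac{p(z)\,h_{n,j}(z)}{Q_{n,j}(z)}=\int\frac{(p\,Q_{n,j}w_{n,j})(x)}{z-x}\,d\sigma_j(x). \tag{2.2}$$
Taking $p=Q_{n,j-1}$, we obtain
$$A_{n,j-1}=\kappa_{n,j}h_{n,j}\frac{Q_{n,j-1}}{Q_{n,j}},\qquad w_{n,j}=\frac{\kappa_{n,j+1}h_{n,j+1}}{Q_{n,j-1}Q_{n,j+1}} . \tag{2.3}$$
The first formula also holds for $j=m+1$.

Let $W_{n,j}=\pm h_{n,j+1}/(Q_{n,j-1}Q_{n,j+1})$, with the sign that makes it positive on $\Delta_j^*$. Put
$$\rho_{n,j}=W_{n,j}\sigma_j,\qquad a_{n,j}=\int Q_{n,j}^2\,d\rho_{n,j}=\Big|\frac{\kappa_{n,j}}{\kappa_{n,j+1}}\Big| .$$
Then
$$|C_n|=\prod_{j=1}^m a_{n,j},\qquad R_{n,j}:=\frac{A_{n,j-1}}{A_{n,j}}=\frac{a_{n,j}h_{n,j}}{W_{n,j}Q_{n,j}^2}. \tag{2.4}$$

Apply Cauchy–Schwarz in (2.2) to the polynomials $p_1,p_2$ of (F3), and use (F1). For $z\notin\mathbb R$ this gives
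$$|t(z)|\le C(z)\,\frac{|Q_{n,j}(z)|^2}{a_{n,j}}\int t\,d\rho_{n,j}\qquad(t\ge0\text{ on }\Delta_j,\ \deg t\le2n-4), \tag{2.5}$$
with $C(z)$ independent of $n$ and $t$.

### 2.4 Ratios

Put $G_{n,j}=Q_{n+1,j}/Q_{n,j}$ and $k_{n,j}=\kappa_{n+1,j}/\kappa_{n,j}$. The function
$$v_{n,j}=\frac{w_{n+1,j}}{k_{n,j}w_{n,j}}=\frac{k_{n,j+1}}{k_{n,j}}\cdot\frac{h_{n+1,j+1}}{h_{n,j+1}G_{n,j-1}G_{n,j+1}} \tag{2.6}$$
is positive on $\Delta_j^*$. By (2.3),
$$r_{n,j-1}=k_{n,j}\frac{G_{n,j-1}}{G_{n,j}}\frac{h_{n+1,j}}{h_{n,j}},\qquad r_{n,j}=k_{n,j}G_{n,j-1}G_{n,j}v_{n,j}. \tag{2.7}$$
Again the first formula also holds for $j=m+1$.

**Lemma 2.2.** *For $1\le j\le m$, $1/G_{n,j}$ is the Cauchy transform of a probability measure on $\Delta_j$. For $0\le j\le m$, $(-1)^{m-j}r_{n,j}$ is a Herglotz function.*

*Proof.* Apply Lemma 2.1 to $q=Q_{n+1}-cQ_n$ with $c$ real. All the numbers there lie between $n$ and $n+1$, and $f_0=O(z^{-n-1})$. Hence $f_j=A_{n+1,j}-cA_{n,j}$ has no nonreal zero and no multiple zero in $\Delta_j^\circ$.

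So $r_{n,j}$ takes no real value in $\mathbb C_+$, and $\epsilon_jr_{n,j}$ is Herglotz for some sign $\epsilon_j$. Moreover, $Q_{n,j}$ and $Q_{n+1,j}$ have no common zero, since a suitable $c$ would make it a multiple zero of $f_j$. As $r_{n,j}$ is strictly monotone between its poles in $\Delta_j^\circ$, the zeros of these two polynomials interlace. This proves the first claim, and it shows that $G_{n,j}'>0$ on $\mathbb R$ away from the poles.

Now compute derivatives at zeros in (2.7). The sign $\epsilon_j$ is that of $k_{n,j}G_{n,j-1}$ on $\Delta_j^\circ$. For $j\ge2$, the sign $\epsilon_{j-1}$ is that of $k_{n,j}G_{n,j}$ on $\Delta_{j-1}^\circ$. These signs are opposite, because $G_{n,i}$ is positive to the right of $\Delta_i$ and negative to its left.

For $j=1$, we have $r_{n,0}\sim k_{n,1}/z$, so again $\epsilon_0=-\epsilon_1$. Finally, $\epsilon_m=1$. ∎

## 3. The key proposition

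For $K\in\mathbb N$, let $X_{j,K}$ be the set of $x\in\Delta_j$ at distance at least $1/K$ from the endpoints for which $\widehat\sigma_j(x+i0)$ exists and
$$|\widehat\sigma_j(x+i0)|\le K,\qquad -\operatorname{Im}\widehat\sigma_j(x+i0)=\pi\sigma_j'(x)\ge1/K .$$
These sets exhaust $\Sigma_j$ up to a null set.

**Proposition 3.1.** *Assume only* (H1)–(H3). *For $1\le j\le m$, the following hold as $n\to\infty$.*

(a) *Every open set meeting $S_j\cap\Delta_j^\circ$ contains a zero of $Q_{n,j}$ for all large $n$.*

(b) *$R_{n,j}(z)\to0$ for $z\notin\mathbb R$.*

(c) *$\tau_{n,j}(\{x\})\to0$ for every $x$.*

(d) *Weakly in $L^2(X_{j,K})$, for every $K$,*
$$\log|R_{n,j}|\to\log(2\pi\sigma_j'),\qquad \arg(-h_{n,j})\to\pi/2 .$$

*Proof.* We use induction on $j$; only (a) for $j-1$ is needed. Write $\Delta,\sigma,\rho_n$ for $\Delta_j,\sigma_j,\rho_{n,j}$.

**Step 1: splitting the weight.** If $j\ge2$, fix a limit point $y\in\Delta_{j-1}^\circ$ of $S_{j-1}$; then $y\notin\Delta$. Order the zeros of $Q_{n,j-1}$ by distance from $y$, and let $\omega_{n,M}$ be the monic polynomial formed from the first $M$ of them. By (a) for $j-1$, $\omega_{n,M}\to(x-y)^M$ for each fixed $M$. If $j=1$, put $\omega_{n,M}=1$.

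If $j<m$, let $b(x)=(x-\xi)^2$, where $\xi$ is the endpoint of $\Delta_{j+1}$ nearest to $\Delta$. If $j=m$, let $b=1$. Then $W_{n,j}=\varphi_n/T_n$, where
$$T_n=\pm\frac{b\,Q_{n,j-1}Q_{n,j+1}}{\omega_{n,2}},\qquad \varphi_n=\pm\frac{b\,h_{n,j+1}}{\omega_{n,2}} .$$
The signs are chosen to make both functions positive on $\Delta_j^*$. For $n\ge2$, $T_n$ is a polynomial of degree at most $2n$, and $T_n\rho_n=\varphi_n\sigma$.

For $j<m$ we have $|b\,h_{n,j+1}|\le|x-\xi|$ on $\Delta_j^*$, so $\varphi_n$ extends continuously to $\Delta$. By this bound and (F1), every sequence of indices has a subsequence along which $\varphi_n\to\varphi$ uniformly on $\Delta$ and locally uniformly in $U_j$. The limit $\varphi$ is zero-free in $U_j$. It suffices to prove (a)–(d) along such a subsequence.

**Step 2: approximation.** We claim that for each real $f\in C(\Delta)$ there are $g_n\in C(\Delta)$ such that, for large $n$,
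$$g_nT_n\text{ is a real polynomial of degree}\le2n-4,\qquad g_n\to f\text{ uniformly on }\Delta. \tag{3.1}$$

For $j=1$ we have $\deg T_n=n+2$, and this is Weierstrass' theorem.

For $j\ge2$, apply Weierstrass' theorem in the variable $1/(x-y)$ to $(x-y)^4f$. It approximates $f$ by functions $s(x)/(x-y)^M$, where $s$ is a polynomial of degree at most $M-4$. Each such function is the uniform limit of $s\,\omega_{n,2}/\omega_{n,M+2}$, whose product with $T_n$ is a polynomial of degree at most $2n-4$. A diagonal choice gives (3.1).

**Step 3: proof of (a) and (b).** Let $\rho_n^G$ be the Gauss quadrature measure of $\rho_n$ on the zeros of $Q_{n,j}$. It is positive and exact for degrees at most $2n-1$. Put $\nu_n=T_n\rho_n^G$. Then
$$\int g_n\,d\nu_n=\int g_n\varphi_n\,d\sigma .$$
Taking $f=1$ bounds the masses of the $\nu_n$. General $f$ then gives $\nu_n\to\varphi\sigma$ weakly, which proves (a).

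For any polynomial $p$ of degree at most $2n$, exactness gives
$$\int \frac{p(x)\,d(\rho_n-\rho_n^G)(x)}{z-x}=p(z)\int\frac{d(\rho_n-\rho_n^G)(x)}{z-x}.$$
Use this with $p=T_n$ and with $p=Q_{n,j}^2$. Writing $F_n=\widehat{\varphi_n\sigma}$ and using (2.4), we find
$$F_n-\widehat\nu_n=\frac{T_n\,a_{n,j}h_{n,j}}{Q_{n,j}^2}=\varphi_nR_{n,j}. \tag{3.2}$$
Both $F_n$ and $\widehat\nu_n$ tend to $F=\widehat{\varphi\sigma}$ off $\mathbb R$. This proves (b).

**Step 4: proof of (c).** Let $x_0$ be an atom of $\sigma$. Then $x_0\in\Delta_j^*$, so $\varphi(x_0)>0$. Given $\varepsilon>0$, choose a continuous $f>0$ with $f(x_0)=1$ and $\int_{x\ne x_0}f\varphi\,d\sigma<\varepsilon$.

Apply (F3) to $t_n=g_nT_n$, noting that $t_n\rho_n=g_n\varphi_n\sigma$. For large $n$, one of the two resulting polynomials, call it $p$, satisfies
$$p(x_0)^2\rho_n(\{x_0\})\ge c_0,\qquad \int_{x\ne x_0}p^2\,d\rho_n\le C_\Delta\varepsilon ,$$
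where $c_0>0$ is independent of $n$ and $\varepsilon$. (If $x_0$ is an endpoint of $\Delta$, take $p=p_1$.)

Since $\int pQ_{n,j}\,d\rho_n=0$, Cauchy–Schwarz gives
$$\big(p(x_0)Q_{n,j}(x_0)\rho_n(\{x_0\})\big)^2\le a_{n,j}\,C_\Delta\varepsilon .$$
Hence $\tau_{n,j}(\{x_0\})\le C_\Delta\varepsilon/c_0$, which proves (c).

**Step 5: proof of (d).** Let $X=X_{j,K}$. The identity
$$F_n(z)=\varphi_n(z)\widehat\sigma(z)+\int\frac{\varphi_n(x)-\varphi_n(z)}{z-x}\,d\sigma(x)$$
shows that the boundary values of $F_n$ converge to those of $F$ uniformly on $X$. It also shows that $\operatorname{Im}F=-\pi\varphi\sigma'$ on $X$, and that $\overline F$ maps $X$ into a compact subset of $\mathbb C_+$.

For a constant $\zeta\in\mathbb C_+$, the Herglotz functions $\zeta-\widehat\nu_n$ converge to $\zeta-F$. By (F2),
$$\log(\zeta-\widehat\nu_n)\to\log(\zeta-F)\quad\text{weakly in }L^2(X).$$
The same therefore holds when $\zeta=\zeta(x)$ is a measurable function with finitely many values in $\mathbb C_+$.

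On $\operatorname{Im}\zeta\ge\delta$, the map $\zeta\mapsto\log(\zeta-u)$ is Lipschitz with constant $1/\delta$, uniformly for $\operatorname{Im}u\le0$. Approximating $\overline F$ uniformly on $X$ by finitely valued functions, we conclude that
$$\log(\overline{F_n}-\widehat\nu_n)\to\log(\overline F-F)=\log(2\pi\varphi\sigma')+\frac{i\pi}2\quad\text{weakly in }L^2(X).$$

Since $\widehat\nu_n$ is real a.e. on $\mathbb R$, (3.2) gives $\overline{F_n}-\widehat\nu_n=\varphi_n\overline{R_{n,j}}$ a.e. on $X$. Real parts yield the first limit in (d). By (2.4), $R_{n,j}/h_{n,j}>0$ a.e. on $X$, so $\arg(-h_{n,j})=\pi-\arg\overline{R_{n,j}}$. Imaginary parts yield the second limit. ∎

## 4. Proof of Theorem A

We use the following standard results.

* **(P1)** [StT, Thm 3.1.1]. If $\sigma\in\mathbf{Reg}$ has support $S\subset\mathbb R$ of positive capacity, then its orthonormal polynomials satisfy $\limsup|p_k(x)|^{1/k}=1$ q.e. on $S$. At such points, expansion in the $p_k$ gives $|p(x)|\le e^{o(N)}\|p\|_{L^2(\sigma)}$ uniformly for $\deg p\le N$.
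* **(P2)** Lower envelope theorem [SaT, Thm I.6.9]. If $\mu_n\to\mu$ weakly, with supports in a fixed compact set, then $\liminf V^{\mu_n}=V^\mu$ q.e.
* **(P3)** Domination principle [SaT, Thm II.3.2]. Let $\mu,\nu$ be compactly supported probability measures, with $\mu$ of finite energy. If $V^\mu\le V^\nu+c$ holds $\mu$-a.e., then it holds everywhere.
* **(P4)** The equilibrium measure $\eta_j$ of $S_j$ satisfies $V^{\eta_j}\le-\log\operatorname{cap}S_j$ everywhere. For every measure on $S_j$, $\limsup\|\pi_k\|^{1/k}\le\operatorname{cap}S_j$.

Measures of finite energy do not charge sets of capacity zero. Also, a potential is at each point the limit of its area means over small discs. So inequalities between sums of potentials that hold off $\mathbb R$ extend to $\mathbb R$.

**Lemma 4.1.** *Let $\mu,\lambda$ be vectors of probability measures on $S_1,\dots,S_m$ with potentials bounded above. Suppose that $L_j\mu\le c_j$ and $L_j\lambda=\ell_j$ q.e. on $S_j$, with real constants. Then $\sum c_j\ge\sum\ell_j$. Equality forces $\mu=\lambda$ and $c_j=\ell_j$ for all $j$.*

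*Proof.* Solve $2\theta_j-\theta_{j-1}-\theta_{j+1}=c_j-\ell_j$ with $\theta_0=\theta_{m+1}=0$. Put $d_j=V^{\mu_j}-V^{\lambda_j}-\theta_j$ and $M_j=\sup_{\mathbb C}d_j<\infty$. Then
$$2d_j\le d_{j-1}+d_{j+1}\quad\text{q.e. on }S_j. \tag{4.1}$$
By (P3), $2M_j\le M_{j-1}+M_{j+1}$. Since $M_0=M_{m+1}=0$, all $M_j\le0$. Hence $\theta_j=-d_j(\infty)\ge0$, and
$$\sum_j(c_j-\ell_j)=\theta_1+\theta_m\ge0 .$$

Suppose equality holds. Then $d_1\le0$ is harmonic in $\overline{\mathbb C}\setminus S_1$ and vanishes at $\infty$, so $d_1\equiv0$. If $d_{j-1}\equiv d_j\equiv0$, then (4.1) shows that $d_{j+1}$ attains its maximum $0$ at a point of $S_j\cap\Delta_j^\circ$, where it is harmonic. So $d_{j+1}\equiv0$. By induction all $d_j$ vanish, whence $\theta_j=0$ and $\mu=\lambda$. ∎

In particular, (1.1) has at most one solution.

**Step 1: an inequality for all measures.** Call $(\mu,c)$ a *limit point* if, along some subsequence and for all $j$,
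$$\mu_{Q_{n,j}}\to\mu_j,\qquad -\tfrac1n\log a_{n,j}\to c_j\in[-\infty,\infty].$$
As an orthogonal polynomial, $Q_{n,j}$ has at most one zero in each component of $\mathbb R\setminus S_j$. So $\mu_j$ is supported on $S_j$.

By (2.4) and (F1), $\frac1n\log|R_{n,j}|\to L_j\mu-c_j$ off $\mathbb R$. Proposition 3.1(b) gives
$$L_j\mu\le c_j\quad\text{on }\mathbb C\setminus\mathbb R. \tag{4.2}$$
In particular $c_j>-\infty$.

Suppose all $c_j$ are finite. The tridiagonal matrix with rows $(-1,2,-1)$ has an inverse with positive entries. Hence (4.2) bounds every $V^{\mu_j}$ above off $\mathbb R$. By area means, these bounds and (4.2) hold on all of $\mathbb C$.

**Step 2: the reverse inequality for regular measures.** Suppose all $\sigma_j\in\mathbf{Reg}$, and let $(\mu,c)$ be a limit point. Put $\Phi=V^{\mu_{j-1}}+V^{\mu_{j+1}}$. Fix $\varepsilon>0$ and a point $x_0\in S_j\cap\Delta_j^\circ$ at which (P1) applies.

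Near $x_0$ we have $\frac1n\log W_{n,j}\to\Phi$ uniformly. On all of $\Delta_j^*$ we have $W_{n,j}\ge e^{-Cn}$, because $|h_{n,j+1}|$ is bounded below there. Hence, for a sufficiently large fixed $M$, the polynomial $u(x)=(1-(x-x_0)^2/|\Delta_j|^2)^M$ satisfies
$$u^{2n}e^{n(\Phi(x_0)-\varepsilon)}\le W_{n,j}\quad\text{on }\Delta_j^*$$
for all large $n$ in the subsequence. Applying (P1) to $Q_{n,j}u^n$ gives
$$Q_{n,j}(x_0)^2\le e^{o(n)}e^{-n(\Phi(x_0)-\varepsilon)}a_{n,j}.$$

Let $n\to\infty$ and then $\varepsilon\to0$. By (P2), $L_j\mu\ge c_j$ q.e. on $S_j$. Potentials are finite q.e., so $c_j<\infty$ by (H1). Together with Step 1, this shows that every limit point solves (1.1).

**Step 3: existence, the upper bound, and sufficiency.** For an arbitrary chain, let $\chi_j(x)=\prod|x-\xi|$, the product being over the contact points of $\Delta_j$. Put $\sigma_j^0=\chi_j(\sigma_j+\eta_j)$.

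These measures have supports $S_j$, because contact points are not isolated in $S_j$. They satisfy (H1)–(H3), since $\chi_j(x_j)/|x_j-x_{j+1}|$ is bounded. By Jensen's inequality and (P4), every monic $p$ of degree $k$ satisfies
$$\int p^2\,d\sigma_j^0\ge\exp\int\log(p^2\chi_j)\,d\eta_j\ge\text{const}\cdot(\operatorname{cap}S_j)^{2k}$$
with a positive constant. So $\sigma_j^0\in\mathbf{Reg}$, and Step 2 produces a solution of (1.1).

Return to the original chain. By Step 1 and Lemma 4.1, every limit point has $\sum c_j\ge\ell$; this is trivial if some $c_j=\infty$. By (2.4), $\limsup|C_n|^{1/n}\le e^{-\ell}$.

If all $\sigma_j\in\mathbf{Reg}$, then Step 2 and uniqueness give
$$\mu_{Q_{n,j}}\to\lambda_j,\qquad a_{n,j}^{1/n}\to e^{-\ell_j}\qquad(1\le j\le m). \tag{4.3}$$
Thus $|C_n|^{1/n}\to e^{-\ell}$. Reversing the chain gives $\mu_{P_n}\to\lambda_1$.

**Step 4: necessity.** Suppose $|C_n|^{1/n}\to e^{-\ell}$. Every limit point then has $\sum c_j=\ell$. So (4.3) holds, by Step 1 and the equality case of Lemma 4.1.

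Fix $j$, and let $\pi_k$ be the monic orthogonal polynomials of $\sigma_j$. Take any sequence of $k$ along which $\|\pi_k\|^{1/k}\to e^{-\Lambda}$, with $\Lambda\le\infty$, and $\mu_{\pi_k}\to\alpha$. By (P4), it suffices to show that $\Lambda\le-\log\operatorname{cap}S_j$. Fix $\varepsilon>0$.

Suppose first that $j\ge2$. Since $\lambda_{j-1}$ has no atoms, there is a point $y\in\Delta_{j-1}^\circ\cap\operatorname{supp}\lambda_{j-1}$. As in §3, approximate $1$ on $\Delta_j$ by $s(x)/(x-y)^M$ with $\deg s\le M-2$. If the approximation is close enough, there are a real neighbourhood $Y$ of $y$ and a complex neighbourhood $U$ of $\Delta_j$ such that every function
$$u=\frac{s(x)}{(x-y_1)\cdots(x-y_M)},\qquad y_i\in Y,$$
satisfies $|\log u|\le\varepsilon$ on $U$ and $u>0$ on $\Delta_j$.

Since $\lambda_{j-1}(Y)>0$, there is an integer $N$ such that, for $n=Nk$ and large $k$, $Q_{n,j-1}$ has at least $M(k+3)$ zeros in $Y$. Form such functions $u_1,\dots,u_{k+3}$ from disjoint groups of these zeros.

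If $j=1$, take instead $N=3$, all $u_i=1$, and $U=\mathbb C$.

In both cases, with $b$ as in §3,
$$t=\pm\,\pi_k^2\,b\,Q_{n,j-1}Q_{n,j+1}\,u_1\cdots u_{k+3}$$
is, for large $k$, a polynomial of degree at most $2n-4$. Choose the sign so that $t\ge0$ on $\Delta_j$. Since $b\,h_{n,j+1}$ is uniformly bounded on $\Delta_j^*$,
$$\int t\,d\rho_{n,j}\le Ce^{\varepsilon k}\|\pi_k\|^2 .$$

Insert this in (2.5), take logarithms, divide by $k$, and use (4.3). We get
$$2\Lambda\le2\varepsilon+2V^\alpha+N(\ell_j-L_j\lambda)\quad\text{on }U\setminus\mathbb R .$$
So $\Lambda<\infty$, and by area means the inequality holds throughout $U$. By (1.1), $\Lambda\le\varepsilon+V^\alpha$ q.e. on $S_j$. Integrating against $\eta_j$ gives
$$\Lambda\le\varepsilon+\int V^{\eta_j}\,d\alpha\le\varepsilon-\log\operatorname{cap}S_j .$$
Since $\varepsilon$ is arbitrary, $\sigma_j\in\mathbf{Reg}$. ∎

## 5. Proof of Theorem B

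By (F1) and Lemma 2.2, we may pass to a subsequence along which each $k_{n,j}$ has constant sign and
$$G_{n,j}\to G_j,\qquad h_{n,j}\to h_j,\qquad h_{n+1,j}\to h_j^+$$
locally uniformly off $\Delta_j$. The limits are zero-free there. By (2.7),
$$\Psi_{n,j}:=\frac{r_{n,j}}{k_{n,j+1}}\to\Psi_j:=\frac{G_j\,h_{j+1}^+}{G_{j+1}\,h_{j+1}}\qquad(0\le j\le m). \tag{5.1}$$
Each factor is Herglotz up to sign. So by (F2), $\log|\Psi_{n,j}|\to\log|\Psi_j|$ weakly in $L^2$ of bounded intervals.

Now $r_{n,j-1}/r_{n,j}=R_{n+1,j}/R_{n,j}$. Proposition 3.1(d) therefore gives
$$\log\Big|\frac{k_{n,j}}{k_{n,j+1}}\Big|+\log|\Psi_{n,j-1}|-\log|\Psi_{n,j}|\to0\quad\text{weakly in }L^2(X_{j,K}). \tag{5.2}$$
For large $K$, the set $X_{j,K}$ has positive measure. Hence the constants $\log|k_{n,j}/k_{n,j+1}|$ have finite limits. Since $k_{n,m+1}=1$, each $k_{n,j}$ tends to a finite limit $k_j\ne0$.

Thus $r_{n,j}\to\psi_j=k_{j+1}\Psi_j$, and (5.2) gives
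$$|\psi_{j-1}|=|\psi_j|\quad\text{a.e. on }\Sigma_j .$$

By Proposition 3.1(d) and (F2),
$$\arg(-h_j)=\arg(-h_j^+)=\pi/2\quad\text{a.e. on }\Sigma_j. \tag{5.3}$$
By (2.6), $v_{n,j}$ converges in $U_j$ to a zero-free function $v_j$, which is positive on $\Delta_j^*$. Multiplying the two formulas in (2.7) and passing to the limit gives
$$\psi_{j-1}\psi_j=k_j^2\,G_{j-1}^2\,v_j\,h_j^+/h_j .$$
By (5.3), the right side is positive a.e. on $\Sigma_j$.

Two complex numbers with equal moduli and positive product are conjugate. Since $\psi_j(\bar z)=\overline{\psi_j(z)}$, this proves (1.2). The argument applies to every subsequential limit, by passing to a further subsequence. ∎

## 6. Proof of Theorem C

### 6.1 The surface

A branch point of $\mathcal R$ corresponds to a real $\xi$ and a maximal run $p\le j\le q$ of indices for which $\xi$ is a band endpoint of $E_j$. The corresponding bands lie alternately to the left and to the right of $\xi$. They therefore join sheets $p-1,\dots,q$ in a single cycle, with ramification $q-p+1$.

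If $g$ is the total number of gaps, the total ramification is $2(g+m)$. The Riemann–Hurwitz formula shows that the genus is $g$.

Closed gaps of $E_j$ lie in $\Delta_j^\circ$, so their endpoints are simple branch points. The $O_\gamma$ are thus disjoint analytic circles. Complex conjugation on each sheet defines an antiholomorphic involution of $\mathcal R$. It fixes the circles pointwise and fixes each $\infty_j$.

**Lemma 6.1.** *For each $D\in\mathcal T$ there are unique $\psi_D$ and $\Theta D\in\mathcal T$ satisfying (1.3). The Abel map is injective on $\mathcal T$ and turns $\Theta$ into translation by the class of $\infty_m-\infty_0$.*

*Proof.* The holomorphic differentials vanishing on $D$ are spanned by differentials that are real with respect to the involution. A nonzero one of these would have an even number of zeros on each circle, hence at least $2g>2g-2$ zeros. So there is none.

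By Riemann–Roch, the only functions with divisor at least $-D$ are constants, while those with divisor at least $-D-\infty_m$ form a two-dimensional space. Hence there is exactly one $\psi_D$ in the latter space with $\psi_D(\infty_0)=0$ and $\psi_D\sim z$ at $\infty_m$.

By uniqueness, $\psi_D$ is real on the circles, so its divisor has even degree on each of them. The effective divisor
$$\Theta D:=\operatorname{div}\psi_D-\infty_0+\infty_m+D$$
has total degree $g$ and odd degree on each of the $g$ circles. So $\Theta D\in\mathcal T$.

The last assertion follows from Abel's theorem, (1.3), and the fact that only constants have divisor at least $-D$. ∎

### 6.2 Identification of the limits

By §5 and a diagonal argument, choose a subsequence along which, for every $l\ge0$, the quantities $h_{n+l,j}$, $G_{n+l,j}$, $k_{n+l,j}$ and $r_{n+l,j}$ converge. Denote the limits by $h_j^l$, $G_j^l$, $k_j^l\ne0$ and $\psi_j^l$; superscripts $l$ are indices. By (5.1),
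$$\psi_j^l=k^l_{j+1}\,\frac{G_j^l\,h_{j+1}^{l+1}}{G_{j+1}^l\,h_{j+1}^l}. \tag{6.1}$$

**Step 1: the functions $h_j^l$.** A compact subset of $\mathbb R\setminus E_j$ contains only finitely many points of $S_j$. By Proposition 3.1(c), $h_j^l$ is therefore the Cauchy transform of a probability measure on $E_j$.

By (5.3), $\arg(-h_j^l)=\pi/2$ a.e. on $E_j$. This argument is $0$ to the left of $E_j$ and $\pi$ to the right. On a gap $\gamma$, the function $-h_j^l$ is real and increasing, so its argument switches from $\pi$ to $0$ at some point $x_\gamma^l\in\overline\gamma$. The exponential representation of Herglotz functions gives
$$h_j^l(z)=\prod_\gamma(z-x_\gamma^l)\prod_\xi(z-\xi)^{-1/2}, \tag{6.2}$$
where $\gamma$ runs over the gaps and $\xi$ over the band endpoints of $E_j$.

**Step 2: isolated masses leave no trace.** We claim that, for $l<l'$ and $\Gamma=G_j^l\cdots G_j^{l'-1}$,
$$\Gamma h_j^l\quad\text{and}\quad h_j^{l'}/\Gamma\quad\text{extend holomorphically to }\mathbb C\setminus E_j. \tag{6.3}$$

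Put $N=n+l$, $N'=n+l'$ and $\Gamma_n=Q_{N',j}/Q_{N,j}$. By (2.2) with $p=1$, the functions $\Gamma_nh_{N,j}$ and $h_{N',j}/\Gamma_n$ are holomorphic off $S_j$. At an isolated point $x_0$ of $S_j$ they have at most simple poles. The squares of their residues there are, respectively,
$$\tau_{N,j}(\{x_0\})\,\tau_{N',j}(\{x_0\})\,\big[v_{N,j}(x_0)\cdots v_{N'-1,j}(x_0)\big]^{\mp1}.$$
Since $x_0\in\Delta_j^*$, the bracket has a positive limit, by §5. So the residues tend to $0$ by Proposition 3.1(c).

Take a closed disc centred on $\mathbb R$ and disjoint from $E_j$, and subtract the finitely many polar parts belonging to it. By (F1), the remaining holomorphic functions are bounded by $C|\operatorname{Im}z|^{-(l'-l+1)}$. By (F4) and Vitali's theorem, they converge in the concentric open disc of half the radius.

This proves (6.3). It also shows that $\Gamma_nh_{N,j}$ converges locally uniformly in $\mathbb C\setminus S_j$.

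By (6.2) and (6.3), $G_j^l$ is meromorphic in $\mathbb C\setminus E_j$. It has finitely many zeros and poles there, all in the gaps. By (6.1), $\psi_j^l$ is meromorphic on $\mathcal R_j$, with finitely many zeros and poles.

**Step 3: gluing.** Let $I$ be an open band of $E_j$. Put
$$H_1=(-1)^{m-j}\psi_j^l,\qquad H_2=(-1)^{m-j+1}\psi_{j-1}^l .$$
Both are Herglotz by Lemma 2.2, and $H_2=-\overline{H_1}$ a.e. on $I$ by Theorem B.

Suppose $H_1$ is nonconstant. Then $H_1+H_2$ is a Herglotz function with argument $\pi/2$ a.e. on $I$. By the exponential representation, it continues holomorphically across $I$ without zeros. Its representing measure is therefore absolutely continuous on $I$, and so are the representing measures of $H_1$ and $H_2$.

These last two measures have equal densities on $I$. Hence $H_1-H_2$ also continues across $I$. It follows that $H_1$ and $H_2$ both continue across $I$, with $H_2=-\overline{H_1}$ and $\operatorname{Im}H_1>0$ everywhere on $I$. In particular $H_2$ is nonconstant, since it is real for large real $z$.

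Since $\psi_m^l\sim z$ is nonconstant, descending induction applies this to every $j$. So the $\psi_j^l$ are the branches of one function $\psi^l$, meromorphic on $\mathcal R$ away from the branch points. It has no zeros or poles on the glued open bands.

Near a branch point over $\xi$, (6.1) and (F1) give $|\psi^l|\le C|\operatorname{Im}z|^{-4}$. Apply (F4) on the lifts of the discs with real centre $x$ near $\xi$ and radius $|x-\xi|/2$. This gives $|\psi^l|\le C'|z-\xi|^{-4}$ in a punctured neighbourhood. Hence $\psi^l$ is meromorphic on all of $\mathcal R$.

**Step 4: the divisor.** By (6.1), $\psi^l$ has a simple zero at $\infty_0$, satisfies $\psi^l\sim z$ at $\infty_m$, and is finite and nonzero at the other $\infty_j$. All remaining zeros and poles lie at branch points or on the circles.

*Branch points.* Consider a branch point over $\xi$ joining sheets $p-1,\dots,q$. The order of $\psi^l$ there equals the order at $z=\xi$ of
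$$\psi_{p-1}^l\cdots\psi_q^l=\text{const}\cdot\frac{G_{p-1}^l}{G_{q+1}^l}\prod_{j=p}^{q+1}\frac{h_j^{l+1}}{h_j^l}.$$
By (H2) and the maximality of the run, $\xi$ lies outside the convex hulls of $E_{p-1}$ and $E_{q+1}$. So the factors with those two indices are holomorphic and nonzero at $\xi$.

By (6.2), the order is therefore zero unless the branch point lies on a circle $O_\gamma$. In that case it equals
$$\mathbf 1[x_\gamma^{l+1}=\xi]-\mathbf 1[x_\gamma^l=\xi].$$
In particular, contact points produce no zeros or poles.

*Open gaps.* Let $x$ lie in a gap $\gamma$ of $E_j$. Put
$$\delta_l=\mathbf 1[x_\gamma^l=x],\qquad \beta_l=\operatorname{ord}_x(G_j^0\cdots G_j^{l-1}),\qquad\beta_0=0 .$$
The two statements in (6.3) together say that $\beta_l-\beta_{l'}\le\delta_l$ for all $l,l'\ge0$. Hence the integers $\alpha_l(x)=\beta_l-\min_{l'}\beta_{l'}$ are well defined and satisfy $0\le\alpha_l\le\delta_l$.

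By (6.1), the order of $\psi^l$ over $x$ is
$$\alpha_{l+1}-\alpha_l\ \text{ on sheet }j,\qquad(\delta_{l+1}-\alpha_{l+1})-(\delta_l-\alpha_l)\ \text{ on sheet }j-1 .$$

Define $D^l\in\mathcal T$ by choosing on each $O_\gamma$ a point over $x_\gamma^l$, as follows. If $x_\gamma^l$ is an endpoint of $\gamma$, take the branch point. Otherwise take the point on sheet $j$ if $\alpha_l(x_\gamma^l)=1$, and the point on sheet $j-1$ if $\alpha_l(x_\gamma^l)=0$. The orders computed above say exactly that
$$\operatorname{div}\psi^l=\infty_0-\infty_m+D^{l+1}-D^l .$$
By Lemma 6.1, $\psi^l=\psi_{D^l}$ and $D^{l+1}=\Theta D^l$. This proves (i).

### 6.3 Proof of (ii) and (iii)

Let $g=0$. Then $\mathcal T$ is a single point, and the only possible limit is the degree-one function $\psi$. So $r_{n,j}\to\psi_j$ along the full sequence. Comparing coefficients of $1/z$ for $j=0$ gives $C_{n+1}/C_n=k_{n,1}\to c$.

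By Step 2, $G_{n,m}h_{n,m}$ converges locally uniformly in $\mathbb C\setminus S_m$. So does $h_{n,m}$, and its limit is zero-free by (6.2). Hence $Q_{n+1}/Q_n\to\psi_m$ locally uniformly there.

Reversing the chain reverses the order of the sheets and replaces $\psi$ by $c/\psi$. This gives the limit of $P_{n+1}/P_n$ and proves (ii).

Finally, suppose $Q_{n+1}/Q_n$ converges throughout $\mathbb C\setminus\mathbb R$, and take $D$ as in (i). Then $\psi_D=\psi_{\Theta D}$ on sheet $m$, and hence on $\mathcal R$. By (1.3),
$$2\,\Theta D=D+\Theta^2D .$$
Each of $D$, $\Theta D$ and $\Theta^2D$ has exactly one point on each circle, so $\Theta D=D$. Then $\psi_D$ has degree one, which forces $g=0$. The same argument for the reversed chain treats $P_{n+1}/P_n$. This proves (iii). ∎
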